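# A short proof of the Ozsváth–Stipsicz–Szabó bound for unoriented knot cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the inequality of Ozsváth, Stipsicz and Szabó relating $\upsilon$, the normal Euler number and the first Betti number of a knot cobordism. With its variables set to 1, the grid complex does not depend on the markings, which only supply a height function on its basis. Every band move, orientable or not, changes each height by $\pm\frac12$. Split unknots are handled by a commutator identity that follows from the proof of $\partial^2=0$.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$. Let $F\subset[0,1]\times S^3$ be a smooth cobordism, not necessarily orientable, from a knot $K_0\subset\{0\}\times S^3$ to a knot $K_1\subset\{1\}\times S^3$. Its normal Euler number $e(F)$ is the intersection number of $F$ with a push-off that induces the Seifert framings at both ends. Signs are computed from local orientations of $F$ and the product orientation of $[0,1]\times S^3$. Let $\widehat F$ be $F$ with its two boundary circles capped by discs, and put $\beta(F)=\dim H_1(\widehat F;\mathbb F)$.

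**Theorem** (Ozsváth–Stipsicz–Szabó [14, Theorem 1.1]).
$$\left|\upsilon(K_0)-\upsilon(K_1)+\frac{e(F)}4\right|\le\frac{\beta(F)}2 .$$

In [14] the number $\beta(F)$ is written $b_1(F)$; it is $2g$ for an orientable cobordism of genus $g$. Since $\beta(F)\le\dim H_1(F;\mathbb F)$, the inequality also holds with the literal Betti number. Together with the Gordon–Litherland inequality [6], it shows that $|\upsilon(K)-\sigma(K)/2|$ is a lower bound for the smooth four-dimensional crosscap number of $K$.

### Previous work

The invariant $\upsilon(K)=\Upsilon_K(1)$ and the orientable case of the theorem are from [13]. Batson [2] had earlier proved a nonorientable bound using correction terms.

The proof in [14] uses grid diagrams, following Sarkar's treatment of $\tau$ [17]. It is the simplest complete proof I know of, as later work has aimed at greater generality. Cavallo [3] extended the bound to links, again using normal forms. Fan [4] constructed functorial holomorphic maps for unoriented cobordisms, which were applied in [5]. Ballinger and Dunkerley [1] generalized the one-band inequality to coloured theta-graphs, using tangle Floer homology.

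### What is new

The theorem is not new. The proof has three new steps.

1. All the bands are treated in **one fixed complex**, by a single formula that does not see orientations or the number of components (Lemma 3).
2. The effect of split unknots is computed by an **explicit operator** on such a complex (Lemma 6).
3. A **midpoint argument** at a single connected level of the cobordism gives both sides of the inequality at once (Section 5).

They replace the following parts of the original proof.

| In [14] | Here |
|---|---|
| Two pairs of band maps, with separate grading computations for orientable and nonorientable bands | Lemma 3 |
| Crossing-change maps and homotopies, counting pentagons and hexagons | Not needed |
| The Heegaard stabilization argument for split unknots | Lemmas 5 and 6 |
| Duality under mirroring | Not needed |
| The normal form theorems of Kawauchi–Shibuya–Suzuki [8] and Kamada [7] | Ordering critical points by index |

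Like the original, our proof uses the isotopy invariance of link Floer homology and its grid description. It assumes no result of [14], no genus bound, and neither the additivity nor the concordance invariance of $\upsilon$.

Several ideas are borrowed. Our $\upsilon_\pm$ are shifts of the invariants $\upsilon_{\max},\upsilon_{\min}$ of [14]. The writhe identity (4) and the computation of Euler numbers from writhes also appear there; we prove both below. Viewing $\Upsilon$ as the level of a homology class follows Livingston [10]. Saddle moves in $2\times2$ blocks, and the use of connectedness to order the saddles, appear in [17]. The operators $\Phi_p$ are versions of the basepoint maps of [12, 18], whose Clifford relations are studied in [9]. We use them at unmarked cells as well as marked ones.

## 2. Setup

### Levels

Let $C$ be an $\mathbb F$-vector space with a differential, a basis, and a real-valued *height* function $h$ on the basis. We require no compatibility between $h$ and the differential.

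The height of a nonzero chain is the least height of its terms. The *level* of a nonzero homology class is the greatest height of a cycle representing it. Let $v_+$ and $v_-$ be the greatest and least levels of nonzero classes. (In all our complexes the homology is finite-dimensional and the set of heights is discrete and bounded above.) Two facts are immediate.

* **(L1)** If every height changes by at most $\varepsilon$, so do $v_+$ and $v_-$.
* **(L2)** If a chain map $C\to C$ raises heights by at least $m$ and is nonzero on homology, then $v_+-v_-\ge m$.

### The invariant $\upsilon$

Let $\mathcal{CFK}^-(K)$ be the complex $CF^-(S^3)$ of a doubly pointed Heegaard diagram of $K$, with Maslov grading $M$ and Alexander filtration $A$. Its homology is $\mathbb F[U]$.

The unoriented complex $\mathrm{CFK}'(K)$ has the same generators and counts the same discs, with weight $U^{n_w+n_z}$ in place of $U^{n_w}$. It is graded by $\delta=M-A$, and both $U$ and the differential have degree $-1$. By definition, $\upsilon(K)$ is the greatest degree of a homogeneous non-torsion class in its homology.

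Setting $U=1$ in either complex gives the same complex, whose homology is $\mathbb F[U]/(U-1)=\mathbb F$. Give it the height function $\delta$. The degree $k$ elements of $\mathrm{CFK}'(K)$ correspond to chains $\xi$ with all terms of height at least $k$, via
$$\xi\longmapsto\xi_k=\sum_{x\in\xi}U^{\delta(x)-k}x.$$
We have $\partial\xi_k=(\partial\xi)_{k-1}$ and $U\xi_k=\xi_{k-1}$. So $\xi_k$ represents a non-torsion class exactly when $\xi$ represents the nonzero class. Therefore
$$\upsilon(K)\text{ is the level of the unique nonzero class at }U=1.\tag{1}$$

### Grids

We use the conventions of [12]. Divide $[0,n]^2$, with $n\ge2$, into unit cells, and identify each cell with its centre. A grid diagram $G$ consists of disjoint sets $\mathbb O,\mathbb X$ of marked cells, each with one cell in every row and every column. Draw horizontal edges from $\mathbb O$ to $\mathbb X$ and vertical edges from $\mathbb X$ to $\mathbb O$, with vertical edges crossing over. This is a diagram of an oriented link $L$. Let $\operatorname{wr}(G)$ be its writhe and $\ell$ its number of components.

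A *state* is a set of $n$ lattice points in $[0,n)^2$, one on each horizontal and each vertical lattice line. Glue the square into a torus. A *rectangle from $x$ to $y$* is an embedded rectangle in the torus whose SW and NE corners form $x\setminus y$ and whose other two corners form $y\setminus x$. It is *empty* if its interior misses $x$. Let $C_n$ be the $\mathbb F$-vector space on the states, with
$$\partial x=\sum_y\#\{\text{empty rectangles from }x\text{ to }y\}\;y .$$
**The complex $C_n$ and its homology $H_n$ depend only on $n$.**

For $p,q\in\mathbb R^2$, let $I(p,q)=1$ if $p_1<q_1$ and $p_2<q_2$, and let $I(p,q)=0$ otherwise. Regard finite sets as formal sums of points, extend $I$ bilinearly, and put $Q(Z)=I(Z,Z)$. The Maslov and total Alexander gradings are
$$M(x)=Q(x-\mathbb O)+1,\qquad A(x)=\tfrac12Q(x-\mathbb O)-\tfrac12Q(x-\mathbb X)-\tfrac{n-\ell}2 .$$
Give $C_n$ the height function $h_G=M-A+\frac{\ell-1}2+\frac14\operatorname{wr}(G)$, that is,
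$$h_G(x)=\tfrac12Q(x-\mathbb O)+\tfrac12Q(x-\mathbb X)+\tfrac14\operatorname{wr}(G)+\tfrac{n+1}2.\tag{2}$$
Write $v_\pm(G)$ for the resulting extreme levels.

We use two standard facts about grids.

**(A) Rectangles** [12, Lemma 2.5 and the proof of Proposition 2.10]. An empty rectangle $r$ from $x$ to $y$ satisfies $Q(y-\mathbb O)=Q(x-\mathbb O)-1+2\,\#(r\cap\mathbb O)$, and likewise for $\mathbb X$. Hence
$$h_G(y)=h_G(x)-1+\#\{\text{markings in }r\}.\tag{3}$$
Sequences of two empty rectangles from $x$ to $z\ne x$ come in pairs that cover the same cells with the same multiplicities. There are exactly $2n$ such sequences from $x$ to $x$, one covering each row and one covering each column.

**(B) Invariance** [11, 16], [12, Theorems 1.1 and 1.2, Lemma 2.11]. Let $C^-(G)$ be the complex over $\mathbb F[U_1,\dots,U_n]$ in which an empty rectangle $r$ has weight $\prod_{O_i\in r}U_i$. It is graded by $M$ and filtered by $A$, and each $U_i$ lowers $M$ by 2 and $A$ by 1. Number $\mathbb O$ so that $O_1,\dots,O_\ell$ lie on different components. Then:

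* The filtered homotopy type of $C^-(G)$ over $\mathbb F[U_1,\dots,U_\ell]$ is an invariant of $L$. For a knot it is that of $\mathcal{CFK}^-$.
* If $O_i$ and $O_j$ lie on the same component, then $U_i-U_j$ has a null-homotopy, linear in all the variables, that lowers the filtration by 1.

(The first statement is phrased in [12] with filtered quasi-isomorphisms. For these free complexes the two notions agree; see [15, Appendix A].)

In the language of levels, (B) reads as follows.

**Lemma 1.** *We have $H_n\ne0$. The numbers*
$$\upsilon_\pm(L)=v_\pm(G)-\tfrac14\operatorname{wr}(G)$$
*depend only on the oriented link $L$. For a knot $K$, both equal $\upsilon(K)$.*

*Proof.* Suppose $U^ky$ occurs in the image of a generator $x$ under a graded filtered map of free $\mathbb F[U]$-complexes. Then $M(y)-2k=M(x)$ and $A(y)-k\le A(x)$, so $\delta(y)\ge\delta(x)$. Thus a filtered homotopy equivalence induces an isomorphism of homologies at $U=1$ that preserves levels with respect to $\delta$.

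For $\ell\le j\le n$, let $\mathcal C_j$ be $C^-(G)$ with $U_1=\dots=U_j=U$, regarded as a complex over $\mathbb F[U]$. By (B), the filtered homotopy type of $\mathcal C_\ell$ is a link invariant. At the other end, setting $U=1$ in $\mathcal C_n$ gives $C_n$.

For $j>\ell$, the complex $\mathcal C_j$ is the cokernel of $U_j-U$ acting on $\mathcal C_{j-1}$. Up to a shift, this map is a split injection of filtered $\mathbb F[U]$-modules, so $\mathcal C_j$ is filtered homotopy equivalent to its cone. By (B), the cone is the sum of two copies of $\mathcal C_{j-1}$. In one copy $M$ and $A$ are both lowered by 1, which leaves $\delta$ unchanged. So each step doubles the homology at $U=1$ and preserves the set of levels. This proves invariance.

For a knot, (1) now shows that $H_n\neq0$ and that every $\delta$-level is $\upsilon(K)$. Knots have grids of every size $n\ge2$, so $H_n\ne0$ for all $n$. ∎

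## 3. Bands

Put $\mathbb P=\mathbb O+\mathbb X$. Let $\operatorname{se}(G)$ be the number of *SE corners* of the link diagram, meaning markings that are the right end of a horizontal edge and the bottom end of a vertical edge.

**Lemma 2.** *We have*
$$h_G(x)=Q\big(x-\tfrac12\mathbb P\big)+\tfrac14\operatorname{se}(G)+\tfrac{n+1}2 .$$
*In particular, $h_G$ and $v_\pm(G)$ do not depend on the orientation of the link.*

*Proof.* By the parallelogram law, the first two terms of (2) add up to $Q(x-\frac12\mathbb P)+\frac14Q(\mathbb O-\mathbb X)$. So it suffices to show that
$$Q(\mathbb O-\mathbb X)=\operatorname{se}(G)-\operatorname{wr}(G).\tag{4}$$

Write $[E]$ for the head of an edge $E$ minus its tail. Then $\mathbb O-\mathbb X=-\sum_E[E]=\sum_V[V]$, where $E$ runs over horizontal edges and $V$ over vertical edges. Thus $Q(\mathbb O-\mathbb X)=-\sum_{E,V}I([E],[V])$. If $E$ runs from $(s,j)$ to $(s',j)$ and $V$ runs from $(i,t)$ to $(i,t')$, then
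$$I([E],[V])=(\mathbf 1_{s'<i}-\mathbf 1_{s<i})(\mathbf 1_{j<t'}-\mathbf 1_{j<t}).$$

Suppose first that $E$ points right and $V$ points up. The product is $-1$ if $s<i\le s'$ and $t\le j<t'$, and is 0 otherwise. These inequalities say that $E$ and $V$ either cross, in which case the crossing is negative, or meet at an SE corner.

Reversing one edge negates both the product and the sign of a crossing. At an SE corner the edges point either right and up, or left and down. So in all cases a crossing contributes its sign and an SE corner contributes $-1$. This proves (4). ∎

From now on a grid need not be oriented, and is given by $\mathbb P$ alone.

In a $2\times2$ block of cells, call the NE, NW, SW and SE cells $a,b,c,d$, and call the central lattice point $o$. The block is a *site* if its marked cells are exactly $a$ and $c$, the edges at $a$ extend left and up, and the edges at $c$ extend right and down. To *switch* the site is to mark $b,d$ instead of $a,c$:

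```
            |                          |
   -----b---a                 -----b   a
                     ==>           |   |
        c---d-----                 c   d-----
        |                          |
```

A switch performs surgery on the link along the flat square band $abcd$. It creates and removes no crossings.

**Lemma 3.** *If $G'$ is obtained from $G$ by a switch, then*
$$h_{G'}(x)-h_G(x)=\mathbf 1_{o\in x}-\tfrac12$$
*for every state $x$. Consequently $|v_\pm(G')-v_\pm(G)|\le\frac12$.*

*Proof.* Put $\Delta=\mathbb P-\mathbb P'=a+c-b-d$ and $Z=x-\frac14(\mathbb P+\mathbb P')$. Then
$$Q\big(x-\tfrac12\mathbb P'\big)-Q\big(x-\tfrac12\mathbb P\big)=Q\big(Z+\tfrac14\Delta\big)-Q\big(Z-\tfrac14\Delta\big)=\tfrac12\big(I(Z,\Delta)+I(\Delta,Z)\big).$$
As functions of a point $p$, the numbers $I(p,\Delta)$ and $I(\Delta,p)$ are the indicator functions of the squares $o+[-\frac12,\frac12)^2$ and $o+(-\frac12,\frac12]^2$. Each square contains just one lattice point, $o$. Each contains just one cell centre, $c$ or $a$, and that centre occurs once in $\mathbb P+\mathbb P'$. Hence
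$$I(Z,\Delta)=I(\Delta,Z)=\mathbf 1_{o\in x}-\tfrac14 .$$

The switch removes the SE corner $a$ and creates or removes no other, so $\operatorname{se}(G')=\operatorname{se}(G)-1$. Lemma 2 now gives the formula. Both height functions are defined on the same complex $C_n$, so (L1) gives the inequality. ∎

**Lemma 4.** *A link with finitely many disjoint bands attached can be isotoped so that the link is given by a grid and the bands are the squares of sites. The sites share no rows or columns, so they can be switched independently.*

*Proof.* Each band is a disc, so we may shrink it to a tiny square parallel to the projection plane. Regard these squares as four-valent vertices, and make the projection of the resulting graph generic.

Rotate each crossing so that its overstrand is vertical. Rotate each vertex so that its legs extend left, up, right and down, with the link joining the left leg to the upper leg. Approximate the remaining arcs by horizontal and vertical segments, with no two collinear except opposite legs of a vertex. Finally, replace each vertex by a tiny copy of the left-hand picture above, and space the rows and columns evenly. ∎

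## 4. Split unknots

For any cell $p$, marked or not, define $\Phi_p\colon C_n\to C_n$ like $\partial$, but counting only the empty rectangles that cover $p$.

**Lemma 5.** *Each $\Phi_p$ is a chain map. For $p\ne q$, the induced maps on $H_n$ satisfy*
$$\Phi_p\Phi_q+\Phi_q\Phi_p=\begin{cases}\mathrm{id}&\text{if $p$ and $q$ share a row or a column,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* Work over $\mathbb F[t,u]$. Give $p$ weight $1+t$, give $q$ weight $1+u$, and give all other cells weight 1. Weight a region by the product of the weights of its cells. The weighted count of empty rectangles is
$$D=\partial+t\,\Phi_p+u\,\Phi_q+tu\,\Psi,$$
where $\Psi$ counts those that cover both $p$ and $q$. By (A), $D^2$ is multiplication by the sum of the weights of all rows and columns.

Since $p$ lies in one row and one column, the coefficient of $t$ gives $\partial\Phi_p+\Phi_p\partial=0$. The coefficient of $tu$ shows that $\Phi_p\Phi_q+\Phi_q\Phi_p+\partial\Psi+\Psi\partial$ is multiplication by the number of rows and columns containing both $p$ and $q$. ∎

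Let $K\sqcup\mathcal U_m$ denote the split union of a knot $K$ and an $m$-component unlink, with any orientation.

**Lemma 6.** $\upsilon_\pm(K\sqcup\mathcal U_m)=\upsilon(K)\pm\frac m2$.

*Proof.* Put $L=K\sqcup\mathcal U_m$. Surgery along $m$ trivial bands, compatible with the orientation, turns $L$ into $K$. Realize these bands as sites by Lemma 4. Switching them preserves the writhe, so Lemmas 1 and 3 give
$$\upsilon(K)-\tfrac m2\le\upsilon_-(L)\le\upsilon_+(L)\le\upsilon(K)+\tfrac m2 .$$
It therefore suffices to find one grid $G$ for $L$ with $v_+(G)-v_-(G)\ge m$.

Take the block diagonal grid made of a grid for $K$ and $m$ fully marked $2\times2$ blocks. Let $a_i$ and $c_i$ be the NE and SW cells of the $i$th small block, and let $o_i$ be its centre. We apply (L2) to the chain map
$$T=(\Phi_{a_1}\Phi_{c_1})\cdots(\Phi_{a_m}\Phi_{c_m}).$$

*$T$ raises heights by at least $m$.* A term $z$ of $\Phi_{a_i}\Phi_{c_i}(x)$ comes from an empty rectangle $r$ from $x$ to $y$ covering $c_i$, followed by an empty rectangle $r'$ from $y$ to $z$ covering $a_i$. If $r$ covers no other cell of the block, then $o_i$ is its NE corner, so $o_i\notin y$. If $r'$ covers no other cell of the block, then $o_i$ is its SW corner, so $o_i\in y$. These cannot both happen. So one rectangle covers at least two markings and the other covers at least one. By (3), $h_G(z)\ge h_G(x)+1$.

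*$T$ is nonzero on homology.* List the cells $a_1,c_1,\dots,a_m,c_m$ as $p_1,\dots,p_{2m}$. They lie in distinct rows. Fix a column belonging to the grid of $K$, and let $q_k$ be its cell in the row of $p_k$. For $j\ne k$, the cells $q_k$ and $p_j$ share neither a row nor a column. Put $T_k=\Phi_{p_1}\cdots\Phi_{p_k}$. By Lemma 5,
$$\Phi_{q_k}T_k+T_k\Phi_{q_k}=T_{k-1}\quad\text{on }H_n .$$
So $T_{k-1}\ne0$ implies $T_k\ne0$ on $H_n$. Since $T_0=\mathrm{id}$ and $H_n\ne0$, the map $T=T_{2m}$ is nonzero on $H_n$. ∎

## 5. Proof of the theorem

Joining different components of $F$ by tubes changes neither $e(F)$ nor $\beta(F)$. So we may assume that $F$ is connected, and then $\beta(F)=-\chi(F)$.

**Step 1: put the bands in a grid.** Isotope $F$ so that its projection to $[0,1]$ is a Morse function, with its $m_0$ minima first, then its $s$ saddles on one level, and then its $m_1$ maxima. This is the usual ordering of critical points. A birth or death takes place in a tiny ball, which by general position can be carried to the beginning or end of the movie. A saddle is surgery along a thin band, which can be carried along the movie disjointly from the other bands. See [17, Lemma 2.1], whose proof does not use orientations.

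The links just below and just above the saddle level are
$$L_0=K_0\sqcup\mathcal U_{m_0}\qquad\text{and}\qquad L_1=K_1\sqcup\mathcal U_{m_1}.$$
The second is obtained from the first by surgery along $s$ disjoint bands, and $\beta(F)=s-m_0-m_1$.

Since $F$ is connected, so is the union of $L_0$ and the bands. Hence some $m_0$ of the bands form a spanning tree on the $m_0+1$ components of $L_0$. Surgery along these bands gives a knot. Number them first.

Realize all the bands as sites by Lemma 4, and switch them in order. This gives grids $G_0,G_1,\dots,G_s$ of the same size. The grid $G_0$ represents $L_0$, the grid $G_{m_0}$ represents a knot, and the grid $G_s$ represents $L_1$.

**Step 2: compute the Euler number.** Cut $F$ along $L_0$ and $L_1$ into three pieces. The lower and upper pieces each consist of an annulus and some discs. Orient them, and orient $L_0$ and $L_1$ accordingly.

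The bands are flat, so a small translation perpendicular to the projection plane moves the middle piece off itself. It induces the blackboard push-offs of $L_0$ and $L_1$, whose linking numbers with these links are $\operatorname{wr}(G_0)$ and $\operatorname{wr}(G_s)$. Extend this push-off over the other two pieces, ending with the Seifert framings of $K_0$ and $K_1$.

The intersection number of two oriented surfaces in $[t,t']\times S^3$ is the linking number of their upper ends minus that of their lower ends. So the lower piece contributes $\operatorname{wr}(G_0)-0$ and the upper piece contributes $0-\operatorname{wr}(G_s)$. Thus
$$e(F)=\operatorname{wr}(G_0)-\operatorname{wr}(G_s).\tag{5}$$

**Step 3: compare midpoints.** Put
$$\mu_0=\upsilon(K_0)+\tfrac14\operatorname{wr}(G_0),\qquad\mu_1=\upsilon(K_1)+\tfrac14\operatorname{wr}(G_s).$$
By Lemma 6,
$$v_\pm(G_0)=\mu_0\pm\tfrac{m_0}2,\qquad v_\pm(G_s)=\mu_1\pm\tfrac{m_1}2 .$$
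Since $G_{m_0}$ represents a knot, Lemma 1 shows that $v_+(G_{m_0})$ and $v_-(G_{m_0})$ have a common value $v$.

Apply Lemma 3 to the first $m_0$ switches. It shows that $v$ is within $m_0/2$ of both numbers $\mu_0\pm m_0/2$. Hence $v=\mu_0$.

Apply Lemma 3 to the remaining $s-m_0$ switches. It shows that $v$ is within $(s-m_0)/2$ of both numbers $\mu_1\pm m_1/2$. Hence
$$|\mu_0-\mu_1|+\frac{m_1}2\le\frac{s-m_0}2 .$$
By (5), this says that
$$\left|\upsilon(K_0)-\upsilon(K_1)+\frac{e(F)}4\right|\le\frac{s-m_0-m_1}2=\frac{\beta(F)}2 .\qquad\blacksquare$$
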